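\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{The Deterministic Pass Complexity of Approximate Matching\\ in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many passes a deterministic algorithm needs in order to approximate maximum matching in a stream of edge insertions and deletions with polynomially bounded edge multiplicities. The answer is $\Theta(\log n/\log\log n)$, for almost the entire range of memory sizes between $n$ and $n^2$.

For every fixed $\epsilon>0$, this many passes and $n\cdot\polylog n$ bits suffice for finding a $(1-\epsilon)$-approximate maximum matching in a general graph.

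Conversely, a deterministic algorithm with $n^2/\polylog n$ bits needs $\Omega(\log n/\log\log n)$ passes merely to estimate the size of the maximum matching within a polylogarithmic factor. With randomization, $n^{1.01}$ bits and a constant number of passes are known to be enough. The lower bound holds for arbitrary algorithms and for streams of polynomial length. It uses parallel edges, and we leave it open for streams in which the graph is always simple.
\end{abstract}

\section{Introduction}

In the dynamic streaming version of the matching problem, a graph on $n$ vertices is described by a sequence of edge insertions and deletions. An algorithm reads the sequence a few times, using much less memory than the graph would occupy, and must find a large matching among the edges that remain at the end. Without deletions, one greedy pass gives half of the optimum. With deletions, every constant factor approximation in one pass needs $\Omega(n^2)$ bits \cite{K15,AKLY16,DK20}, so the interesting resource is the number of passes.

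For randomized algorithms this resource is well understood. The paper that introduced the model \cite{AGM12} used the filtering method of \cite{LMSV11} to find a maximal matching in $O(1/\delta)$ passes with about $n^{1+\delta}$ bits. For ``semi-streaming'' memory, $n\cdot\polylog n$ bits, the right number of passes for a constant factor approximation was recently shown to be $\Theta(\log\log n)$ \cite{ABKNS25}.

These algorithms rest on sampling from the edges that survive, and no deterministic one-pass procedure can do the same. The question of what happens to the applications of such sampling when randomness is forbidden was raised in \cite{ACK21}. Deterministic multi-pass algorithms have been found for spanning forests \cite{ACK21} and for coloring \cite{ACS22}. For matching there are deterministic algorithms when the number of deletions is bounded \cite{KKD25}. With unrestricted deletions we know of no earlier deterministic semi-streaming algorithm that gets a constant factor in $n^{o(1)}$ passes, and of no lower bound beyond the randomized one. This paper proves upper and lower bounds that match.

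\subsection{The Dynamic Streaming Model}

We use the strict turnstile model, in which an edge may be inserted several times but is never deleted more often than it has been inserted.

\begin{definition}
A {\em $W$-stream} is a sequence of updates, each adding $+1$ or $-1$ to the multiplicity of a pair of distinct vertices. The multiplicities start at $0$ and stay in $\{0,\dots,W\}$. We write $x_e$ for the final multiplicity of the pair $e$. The {\em graph} of the stream consists of the pairs with $x_e>0$, and $\mu$ is the size of its maximum matching.
\end{definition}

We always take $W\ge n$, and the case of main interest is $W=n^{O(1)}$. A stream is {\em simple} if no multiplicity ever exceeds $1$. An algorithm is charged for its passes and for the bits of memory that it keeps between updates. All logarithms are to base $2$.

\begin{theorem}\label{thm:upper}
For every fixed $\epsilon>0$ there is a deterministic algorithm that finds a matching of size at least $(1-\epsilon)\mu$ in the graph of any $W$-stream, using $O(\log W/\log\log W)$ passes and $n\cdot\polylog W$ bits.
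\end{theorem}

For simple streams, and for polynomial multiplicities, this is a semi-streaming algorithm with $O(\log n/\log\log n)$ passes. It first computes a fractional matching that has a short description. Then all vertices search for actual neighbors at the same time, and the searches are coordinated so that they do not crowd onto a few popular vertices.

\subsection{Related Models}

Our algorithm uses a pass only to compute a few weighted degrees for each vertex. It can therefore be run when every vertex is a player who sees its own edges and writes on a shared blackboard. It then takes $O(\log n/\log\log n)$ rounds, with $\polylog n$ bits per player in each round.

The ability to count is important. Nisan \cite{N21} studied queries that only report whether a vertex has a neighbor in a given set, and proved that a deterministic algorithm with $n\cdot\polylog n$ such queries per round needs polynomially many rounds to approximate the maximum matching. For linear queries to a nonnegative real vector, \cite{ACK21} gives the exact deterministic tradeoff for finding a single nonzero coordinate.

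A common route to lower bounds with deletions is to convert the algorithm into a linear sketch \cite{G08,LNW14,AHLW16}. These conversions use very long streams or very large intermediate multiplicities, and in general they must \cite{KP20}; see \cite{JLY26} for recent results on streams of polynomial length. Our proof works with the memory states directly and uses no such conversion.

\subsection{Main Result: More Memory Does Not Save Passes}

Randomized algorithms for matching need only a constant number of passes once they have $n^{1+\delta}$ bits, and the same is true of deterministic algorithms for spanning forests \cite{ACK21}. We show that deterministic matching has no such tradeoff. Theorem~\ref{thm:lower} gives the general statement.

\vspace{0.1in}
\noindent
{\bf A special case of the main theorem:}
A deterministic algorithm that uses $n^2/\log^{13}n$ bits and estimates $\mu$ within a constant factor on all $n^{20}$-streams of polynomial length must make $\Omega(\log n/\log\log n)$ passes.
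\vspace{0.1in}

The proof is an adversary argument whose outer plan is that of \cite{N21}. In each pass the adversary concedes the edges that touch a small set of vertices, and declares a small fraction of the other edges absent. At the end, the undecided edges can be either all present or all absent.

An algorithm that counts would normally notice this at once, since conceding edges changes degrees that it has already computed. Our adversary therefore hides each concession under the previous one. To see how this can work, note that adding the edges $(u,v)$ and $(u',v')$ while removing $(u,v')$ and $(u',v)$ changes no degree. So if the edges at $u'$ and $v'$ were conceded with high multiplicity, then $(u,v)$ can be added unnoticed. We show that a random set of conceded vertices can play this role against whatever the algorithm remembers, and that it only needs to be heavier by a polylogarithmic factor than what it hides. The multiplicities thus drop by that factor in each pass, and they last for about $\log W/\log\log W$ passes. Graphs with geometrically graded degrees also underlie the lower bounds of \cite{KMW16} for local distributed algorithms.

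The lower bound needs parallel edges. For simple streams, the semi-streaming complexity now lies between the $\Omega(\log\log n)$ of \cite{ABKNS25} and the bound of Theorem~\ref{thm:upper}.

\vspace{0.1in}
\noindent
{\bf Open Problem 1:}
Does the $\Omega(\log n/\log\log n)$ lower bound hold for simple streams?
\vspace{0.1in}

Applying Theorem~\ref{thm:upper} with $\epsilon=1/2$ to the unmatched vertices halves the size of the maximum matching among them. So $O(\log^2 n/\log\log n)$ passes give a {\em maximal} matching.

\vspace{0.1in}
\noindent
{\bf Open Problem 2:}
Can a deterministic semi-streaming algorithm find a maximal matching in $O(\log n)$ passes?
\vspace{0.1in}

\section{The Algorithms}

In this section a pass is used only for computing sums of the form $\sum_v c_{uv}x_{uv}$, where $u$ is a fixed vertex and the coefficients are binary fractions of $O(\log W)$ bits that are determined by the earlier passes. One counter maintains such a sum exactly. We set $K=\lceil\sqrt{\log W}\,\rceil$.

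The first two subsections deal with a bipartite graph with at most $n$ vertices on each side. A {\em fractional matching} $y$ gives nonnegative weights to the edges so that the {\em load} of each vertex, the total weight of its edges, is at most $1$. We write $|y|$ for the sum of the weights. In a bipartite graph the support of $y$ contains a matching with at least $|y|$ edges.

\subsection{Warmup: A Fractional Matching}

\begin{proposition}\label{prop:frac}
In $O(\log W/\log\log W)$ passes and $n\cdot\polylog W$ bits one can deterministically compute a description of coefficients $g_{uv}$ such that $y_{uv}=g_{uv}x_{uv}$ is a fractional matching with $|y|\ge\mu/8$.
\end{proposition}

The algorithm adapts the distributed vertex cover algorithm of \cite{BCS17}. Call a vertex {\em full} if its load is at least $1/4$. Start with $y=0$, and repeat the following as long as some edge has no full endpoint.

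\begin{enumerate}
\item For each left vertex $u$ compute $d_u$, the sum of $x_{uv}$ over the right vertices $v$ that are not full. If $u$ is not full and $d_u>0$, let $a_u$ be the power of two with $1/4<a_ud_u\le 1/2$. Otherwise let $a_u=0$.
\item For each right vertex $v$ compute $o_v=\sum_u a_ux_{uv}$. If $v$ is not full, let $b_v\le 1$ be the largest power of two with $b_vo_v\le 1/2$. Otherwise let $b_v=0$.
\item Add $a_ub_v$ to $g_{uv}$ for all $u$ and $v$. This is done implicitly, by storing the vectors $a$ and $b$.
\end{enumerate}

\begin{proof}
An iteration takes $O(1)$ passes, including the computation of the new loads. It adds at most $1/2$ to a load, and only to a load below $1/4$, so $y$ remains a fractional matching.

If $0<b_v<1$ then $b_vo_v>1/4$ and $v$ becomes full. Thus every right vertex that is still not full after the iteration had $b_v=1$. Consider a left vertex with $a_u>0$, and let $d'_u$ be the next value of $d_u$. If $d'_u\ge d_u/K$ then the load of $u$ grew by at least $a_ud'_u>1/(4K)$, which can happen at most $K$ times. Otherwise the integer $d_u\le nW$ shrank by a factor of $K$. So there are at most $K+\log_K(nW)+1=O(\log W/\log\log W)$ iterations.

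At the end the full vertices cover all edges. The loads sum to $2|y|$, so at most $8|y|$ vertices are full, and $\mu\le 8|y|$.
\end{proof}

\subsection{Rounding}

We now have a large fractional matching, but we do not know a single one of its edges.

\begin{proposition}\label{prop:round}
A matching of size at least $\mu/16$ in a bipartite graph can be found deterministically in $O(\log W/\log\log W)$ passes and $n\cdot\polylog W$ bits.
\end{proposition}

We round gradually while controlling a quadratic potential. This follows the use of pairwise independence in \cite{L86} and the distributed rounding of \cite{FGGKR23}. The point here is that each step has so few candidate outcomes that one pass can evaluate all of them.

Let $y$ be given by Proposition~\ref{prop:frac}, and put $h=\lceil\log_K n\rceil$, $J=4h$ and $\eta=1/(20h)$. The load of each left vertex $u$, if positive, is divided equally among $J$ {\em tokens}. A token holds an interval of right vertices, and spreads its weight over the interval in proportion to the values $y_{uv}$. Let $s_{iv}$ be the amount that token $i$ puts on $v$, and let
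\[
\lambda_v=\sum_i s_{iv},\qquad \Phi=\sum_v\lambda_v^2 .
\]
Let $D=\lceil\log(nJ)\rceil$ and let $q$ be the least prime that is at least $DK^2/\eta^3$. Give the tokens distinct polynomials $P_i$ of degree less than $D$ over $\mathbb{F}_q$.

\begin{enumerate}
\item Every token starts with the interval of all right vertices.
\item Repeat $h$ times:
\begin{enumerate}
\item Split the interval $I$ of each token into at most $K$ parts of length at most $\lceil |I|/K\rceil$. In one pass, find the fraction $f$ of the token's weight that lies in each part.
\item For each token, distribute the elements of $\mathbb{F}_q$ among its parts. A part with fraction $f$ receives at most $(1+3\eta)fq$ elements, and receives none if $f<\eta/K$.
\item A {\em seed} $(r,a,b)\in\mathbb{F}_q^3$ tells each token $i$ to replace its interval by the part that received $aP_i(r)+b$. In one pass, find a seed for which the new value of $\Phi$ is within a factor $1+\eta$ of the minimum over all seeds, and apply it.
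\end{enumerate}
\item Each token now sits on a single edge. Output a maximum matching among these edges.
\end{enumerate}

\begin{proof}
Step 2(b) is possible. The parts with $f\ge\eta/K$ have total fraction at least $1-\eta$, so they can take at least $(1+3\eta)(1-\eta)q-K\ge q$ elements.

For step 2(c), fix a seed. The new $\lambda_v$ is a combination of the $x_{uv}$ with known nonnegative coefficients. Rounding these down with relative error at most $\eta/4$ gives $\Phi$ within a factor of $1+\eta$. All seeds together need $nq^3=n\cdot\polylog W$ counters.

Now take a uniformly random seed and two different tokens $i$ and $j$. Except with probability $D/q$ we have $P_i(r)\ne P_j(r)$, and given such an $r$ the two field elements are independent and uniform. So two given parts, with fractions $f,f'\ge\eta/K$, are both selected with probability at most
\[
(1+3\eta)^2ff'+D/q\le\big((1+3\eta)^2+\eta\big)ff'\le(1+8\eta)ff' .
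\]
When a part is selected, the amounts on it are multiplied by $1/f$. Hence the expectation of the new $s_{iv}s_{jv}$ is at most $1+8\eta$ times the old one. The terms $s_{iv}^2$ always sum to at most $|y|/J$, because each token weighs at most $1/J$. Thus an iteration replaces $\Phi$ by at most
\[
(1+\eta)\big((1+8\eta)\Phi+|y|/J\big).
\]
Initially $\lambda_v$ is the load of $v$, so $\Phi\le|y|$. At the end, therefore, $\Phi\le e^{9/20}(1+h/J)|y|\le 2|y|$.

The total weight of the tokens is still $|y|$. Scaling it down at every $v$ with $\lambda_v>1$ leaves a fractional matching on the edges of the tokens, of size
\[
\sum_v\min(\lambda_v,1)\ge\sum_v(\lambda_v-\lambda_v^2/4)\ge|y|/2\ge\mu/16 . \qedhere
\]
\end{proof}

\subsection{From a Constant Factor to $1-\epsilon$}

It remains to prove Theorem~\ref{thm:upper} for general graphs. This step is a version of the layering method of McGregor \cite{M05}, which was made deterministic for insertion-only streams in \cite{T18}, combined with the parallel depth-first search of \cite{GPV93}. We include it in order to check that Proposition~\ref{prop:round} is a strong enough subroutine.

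That proposition can be applied to any bipartite subgraph defined by stored information, by ignoring the other updates. Each further application to the unmatched vertices reduces the maximum matching among them by a factor of $15/16$. So $O(\log(1/\delta))$ applications give a matching such that the edges between unmatched vertices have a vertex cover of size at most $\delta\mu$. We call such a matching {\em $\delta$-maximal}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k\ge 2\lceil 2/\epsilon\rceil$ be a power of two, and put $\gamma=\epsilon k^{-k}/4$, $t=\lceil 12k/\gamma\rceil$ and $\delta=\gamma/(4t+4)$. We show how to enlarge any matching $M$ with $|M|<(1-\epsilon)\mu$ by $\gamma\mu/(2k)$ edges. A constant number of such phases then suffices.

There are at least $\epsilon\mu$ vertex-disjoint augmenting paths for $M$. At most $\epsilon\mu/2$ of them contain $2/\epsilon$ or more edges of $M$, so at least $\epsilon\mu/2$ have at most $k$ vertices. For constant $k$ there is an explicit family of $\polylog n$ colorings $\chi$ of the vertices by $\{1,\dots,k\}$ such that any $k$ or fewer vertices receive any prescribed colors in at least a $k^{-k}/2$ fraction of the family \cite{NN93}. Call a path {\em aligned} if its $i$th vertex has color $i$ for all $i$. Some coloring aligns at least $\gamma\mu$ of our augmenting paths. We run the following search for all colorings in parallel and keep the best result.

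The search maintains disjoint aligned alternating paths, called {\em live}, whose last vertices are called {\em heads}. Initially every free vertex of color $1$ is a live path. A neighbor $v$ of a head $u$ is {\em available} to $u$ if $\chi(v)=\chi(u)+1$, no path has visited $v$, and $v$ is either free or has a mate of color $\chi(v)+1$. Repeat $t+1$ times:

\begin{enumerate}
\item Find a $\delta$-maximal matching between the heads and the vertices available to them.
\item If a head is matched to a free vertex, its path is {\em completed} by that vertex and is no longer live. If it is matched to any other vertex, its path is extended by that vertex and its mate.
\item Every other head {\em retires}. Its path loses its last two vertices, or disappears if it had only one.
\end{enumerate}

After the first iteration at most $\mu$ paths are live. In each later iteration every live path gains an edge of $M$, loses one, or stops being live, and each of these happens at most $\mu$ times in total. So at most $3\mu/t$ paths are live at the end.

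We claim that every aligned augmenting path $P$ meets a completed path, a path that is live at the end, or one of the $t+1$ vertex covers that witness $\delta$-maximality. Suppose not. Then the first vertex of $P$ retired. When a vertex $u$ of $P$ retired, the edge to the next vertex $v$ of $P$ was not covered, so $v$ had been visited by the end of that iteration. Since $v$ is on no completed path it is not free. So its mate became a head, and must also have retired. Continuing along $P$ we reach its free endpoint, a contradiction.

The number of completed paths is therefore at least $(\gamma\mu-3k\mu/t-(t+1)\delta\mu)/k\ge\gamma\mu/(2k)$, and we augment along all of them.
\end{proof}

\section{The Lower Bound}

In this section the graphs are bipartite with $n$ vertices on each side, $n$ is sufficiently large, $W\ge n^{20}$ and $\ell=\lceil\log W\rceil$. The set of all $n^2$ possible edges is $E$, and $E(H)$ is the set of those with an endpoint in the vertex set $H$. A vertex set is {\em $\rho$-random} if it contains each of the $2n$ vertices independently with probability $\rho$, where $0<\rho\le 1/2$. We will use Pinsker's inequality in the following form: a sign that equals $+1$ with probability $q$ has entropy at most $1-2(q-1/2)^2$.

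We need two lemmas on hiding a change behind the edges of a random vertex set. The first will let us change one edge exactly. Its proof is a chain rule in a random order, in the spirit of \cite{MW19,ST18}.

\begin{definition}
The {\em deficiency} of a nonempty set $Y\subseteq\{\pm1\}^A$ is $|A|-\log|Y|$.
\end{definition}

\begin{lemma}\label{lem:entropy}
Let $A\subseteq E$, let $\sigma$ be uniform on a set $Y\subseteq\{\pm1\}^A$ of deficiency $d$, and let $H$ be $\rho$-random. For $e\in A\setminus E(H)$ let $h_H(e)$ be the entropy of $\sigma_e$ given all the other coordinates in $A\setminus E(H)$. Then
\[
\Ex_H\sum_{e\in A\setminus E(H)}\big(1-h_H(e)\big)\le d/\rho^2 .
\]
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$, and let $H$ consist of those with label above $1-\rho$. Order $A$ by increasing label of the left endpoint, breaking ties by the label of the right endpoint. Let $g(e)\le 1$ be the entropy of $\sigma_e$ given the earlier coordinates. For every order, $\sum_e(1-g(e))=d$.

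Fix $e=(u,v)$ and let $H'=H\setminus\{u,v\}$. With probability $\rho^2$, independently of $H'$, both $u$ and $v$ are in $H$. In that case all other edges of $A\setminus E(H')$ come before $e$, so $g(e)\le h_{H'}(e)$. Hence $\Ex[1-g(e)]\ge\rho^2\,\Ex[1-h_{H'}(e)]$. Since $H=H'$ whenever $e\notin E(H)$, summing over $e$ proves the lemma.
\end{proof}

The second lemma will let us change many edges approximately. In it, the matrix $M$ stands for what the algorithm has learned.

\begin{lemma}\label{lem:hide}
Let $A\subseteq E$, let $M$ be an $A\times A$ matrix whose rows have Euclidean norm at most $\rho^2/(2\ell)$, and let $z\in\mathbb{R}^A$ satisfy $\|z\|_\infty\le w\le W$. Let $H$ be the union of independent $\rho$-random sets $H^1,\dots,H^\ell$. With probability at least $1-1/n$ there is a vector $\xi$ with $\|\xi\|_\infty\le 2w/\rho^2$ such that the entries of $(I-M)\xi-z$ have absolute value at most $1$ outside $E(H)$, and at most $1+2w/\rho^2$ in $E(H)$.
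\end{lemma}

\begin{proof}
Let $r_0=z$. For $t=1,\dots,\ell$ put $\zeta_u=1-1/\rho$ if $u\in H^t$ and $\zeta_u=1$ otherwise, and define
\[
\xi_t(u,v)=r_{t-1}(u,v)\,\zeta_u\zeta_v,\qquad r_t=M\xi_t .
\]
Then $\xi_t-r_{t-1}$ vanishes outside $E(H^t)$, and the entries of both $\xi_t$ and $\xi_t-r_{t-1}$ are at most $\|r_{t-1}\|_\infty/\rho^2$ in absolute value.

Condition on $H^1,\dots,H^{t-1}$. An entry of $r_t$ has the form $\sum_{u,v}c_{uv}\zeta_u\zeta_v$ with $\|c\|_2\le\rho^2\|r_{t-1}\|_\infty/(2\ell)$. The variables $\zeta$ are independent, have mean zero, and lie in an interval of length $1/\rho$. By Hoeffding's inequality, a linear combination of them with coefficient vector $a$ exceeds $\sqrt{\ell}\,\|a\|_2/\rho$ in absolute value with probability at most $2e^{-2\ell}$. Apply this to each of the $n$ sums $\sum_v c_{uv}\zeta_v$, and then, with the right variables fixed, to the sum over $u$. This bounds the entry by $\ell\|c\|_2/\rho^2\le\|r_{t-1}\|_\infty/2$.

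The total failure probability is at most $2\ell n^2(n+1)e^{-2\ell}\le 1/n$. Otherwise $\|r_t\|_\infty\le w2^{-t}$ for all $t$, and in particular $\|r_\ell\|_\infty\le 1$. The vector $\xi=\sum_t\xi_t$ is as required, because
\[
(I-M)\xi-z=\sum_{t=1}^{\ell}(\xi_t-r_{t-1})-r_\ell . \qedhere
\]
\end{proof}

In the next theorem the algorithm may be non-uniform, and its transitions may depend on the number of the pass and on the position in the stream.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$, all $W\ge n^{20}$ and all $\alpha\ge 4$. Suppose that a deterministic algorithm uses
\[
S\le\frac{c\,n^2}{\alpha^4\log^{12}W}\ \text{ bits}\qquad\text{and}\qquad p\le\frac{c\log W}{\log(\alpha\log W)}\ \text{ passes}.
\]
Then there are two $W$-streams of length at most $2n^2W$, one with $\mu\ge n/2$ and one with $\mu\le n/\alpha$, on which it ends in the same state.
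\end{theorem}

\begin{corollary}
Let $W\ge n^{20}$ be polynomial in $n$, and fix an approximation ratio between $1+\epsilon$ and $\polylog n$. There is a constant $C$ such that, for every memory size between $n\log^Cn$ and $n^2/\log^Cn$, the deterministic pass complexity of approximate maximum matching on $W$-streams is $\Theta(\log n/\log\log n)$. This holds both for finding the matching and for estimating its size.
\end{corollary}

\begin{corollary}
If multiplicities up to $2^{n^{1/25}}$ are allowed, a deterministic algorithm with $n^{3/2}$ bits needs $\Omega(n^{1/25}/\log n)$ passes for any constant factor approximation.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $S\ge 1$ and $p\ge 1$. For small $c$ this gives $p\le\ell\le n^{1/6}$. Set
\[
\rho=\frac{1}{40\alpha\ell^2},\qquad \tau=\frac{\rho^4}{8\ell^2},\qquad R=\lceil 4/\rho^2\rceil,\qquad N=2\lceil W^{0.9}\rceil,\qquad \Delta=n^3\sqrt N,
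\]
and define the even integers $w_j=2\lceil n^2\Delta\rceil\,R^{\,p+1-j}$ for $j=1,\dots,p+1$. For small $c$ we have $R^p\le W^{1/20}$. Using also $n^7\le W^{0.35}$, we get
\begin{equation}\label{eq:par}
S\le\frac{\tau n^2}{120\,\ell^2},\qquad n^2w_1\le N,\qquad n^2\Delta\le N/4 .
\end{equation}

\medskip
\noindent
{\bf The streams:} A {\em segment} is a vector in $\{\pm1\}^E$. It inserts or deletes each edge once, in a fixed order. Our streams first insert every edge $T=2(p+1)N$ times, then contain $T$ segments, and finally delete every edge $T$ times. The final multiplicity vector $x$ is the sum of the segments. Since $2T\le W$, this is a $W$-stream of the required length whenever $x\ge 0$. We extend the transitions of the algorithm arbitrarily to sequences that are not $W$-streams.

The segments are grouped into {\em batches} of $N$, which appear in the order
\[
C_{p+1},F_{p+1},\ C_p,F_p,\ \dots,\ C_1,F_1 .
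\]
We call the $C_j$ {\em coarse} and the $F_j$ {\em fine}. The adversary works in stages $j=1,\dots,p+1$, and in stage $j$ it fixes the segments of $C_j$ and $F_j$. During that stage the segments that precede these two batches are called {\em waiting}.

\medskip
\noindent
{\bf The adversary:} Draw a uniformly random {\em draft} $\sigma_i$ for every segment $i$. For every $j\le p$ draw $\rho$-random sets $H_j^0,H_j^1,\dots,H_j^\ell$, and let $H_j$ be their union. All these choices are independent.

The adversary looks at the drafts gradually. Each look {\em exposes} the value of a function of one draft, where the function is determined by what was seen before. Let $Y_i$ be the set of vectors that are consistent with what was exposed about $\sigma_i$ while segment $i$ was waiting. Given the history, the drafts of the waiting segments are independent and uniform on the sets $Y_i$. Let $m_i$ be the mean of $Y_i$.

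The adversary also keeps a set of {\em live} edges, which is $A_0=E$ at the start and $A_j$ after stage $j$. To {\em kill} an edge is to remove it from this set and to expose its coordinate in every waiting segment, with one exception that is stated in step 2. Stage $j\le p$ runs as follows.

\begin{enumerate}
\item Run pass $j$ on the initial insertions and on the drafts of the waiting segments. Expose the memory state after each of these segments.
\item Look at $H_j^0$ and let $B_j=A_{j-1}\cap E(H_j^0)$. For $i\in F_{j+1}$ and $e\in A_{j-1}\setminus B_j$, let $h_i(e)$ be the entropy of coordinate $e$ given all other coordinates outside $B_j$, under the uniform distribution on the present $Y_i$. Call $e$ {\em rigid} if the average of $1-h_i(e)$ over $F_{j+1}$ exceeds $1/8$. Then kill the rigid edges and the edges of $B_j$, but do not expose the coordinates of $B_j$ in the batch $F_{j+1}$.
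\item As long as there is a live edge $e$ for which the average of $m_i(e)^2$ over $i\in C_{j+1}$ exceeds $\tau$, kill such an edge and recompute the means.
\item Look at the rest of $H_j$. Let $z_j$ be the vector that equals $w_j$ on $A_{j-1}\cap E(H_j)$ and $0$ elsewhere. Fix each segment $i$ of $C_j$ and $F_j$ to a vector in $Y_i$, so that condition~\eqref{eq:goal} below holds.
\end{enumerate}

Stage $p+1$ consists only of fixing $C_{p+1}$ and $F_{p+1}$ as in step 4. It is carried out in two ways: once with $z_{p+1}=0$, and once with $z_{p+1}$ equal to $w_{p+1}$ on $A_p$ and $0$ elsewhere.

At the end of stage $j\le p$ everything after the waiting segments is fixed. So the state in which pass $j$ ends is known, and the next stage can begin. Every vector in $Y_i$ makes the exposed transitions in all passes during which segment $i$ was waiting. It follows that the two final streams lead to the same state at the end of each of the $p$ passes.

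An entry of a segment is {\em settled} when it is exposed by killing its edge or when its segment is fixed, whichever happens first. Let $\delta_j(e)$ be the sum of the entries for edge $e$ that are settled in stage $j$, so that $x=\sum_j\delta_j$. Entries are settled in whole batches, so $\delta_j(e)$ is even. With $z_0=0$, the condition in step 4 is
\begin{equation}\label{eq:goal}
|\delta_j(e)-z_j(e)|\le z_{j-1}(e)\qquad\text{for every } e\in E .
\end{equation}
In words, stage $j$ concedes $z_j$, and any error must be absorbed by the previous concession. We will show that~\eqref{eq:goal} can be met in all stages with probability $1-o(1)$, by a construction that looks at no further information about the waiting drafts. If the construction ever fails, the adversary fixes the two batches to their drafts and continues, so that the process is always defined.

Summing~\eqref{eq:goal} over the stages gives
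\[
z_{p+1}\ \le\ x\ \le\ z_{p+1}+2(z_1+\dots+z_p).
\]
So both streams are legal. In the first, $H_1\cup\dots\cup H_p$ covers all edges. The expected size of this set is at most $2n\rho\,p(\ell+1)\le n/(10\alpha)$, so with probability at least $0.9$ we have $\mu\le n/\alpha$. In the second, the graph contains $A_p$. A vertex covers at most $n$ edges, so K\H{o}nig's theorem gives $\mu\ge n/2$ provided that $|A_p|\ge n^2/2$. We next show that this too has probability at least $0.9$. Together with the claim about~\eqref{eq:goal}, this proves the theorem.

\medskip
\noindent
{\bf Few edges are killed:} We use the deficiency as a potential, as is done in lifting theorems \cite{GPW17}. View $Y_i$ as a set of vectors on its unexposed coordinates. Its deficiency starts at $0$ and is never negative. Exposing a memory state raises it by at most $S$ in expectation. Exposing coordinate $e$ lowers it in expectation by one minus the entropy of that coordinate, which is at least $m_i(e)^2/2$. So the expected deficiency never exceeds $pS$.

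Consider one stage. The expected size of $B_j$ is at most $2\rho n^2$. The set $H_j^0$ is independent of the sets $Y_i$ as they stand after step 1, so by Lemma~\ref{lem:entropy} the expected number of rigid edges is at most $8pS/\rho^2$. Each kill in step 3 lowers the average deficiency in $C_{j+1}$ by at least $\tau/2$ in conditional expectation, so the expected number of these kills is at most $2pS/\tau$. By~\eqref{eq:par}, the expected number of edges killed in all stages is at most
\[
2p\rho n^2+3p^2S/\tau\le n^2/20 ,
\]
and Markov's inequality applies.

\medskip
\noindent
{\bf Four likely events:} Each of the following fails with probability $O(1/n)$, for a given batch or a given $j$ with $2\le j\le p+1$. As $p\le n^{1/6}$, all of them hold together with probability $1-o(1)$.

\smallskip
\noindent
(a) {\em The drafts of each batch sum to a vector of norm at most $n^{3/2}\sqrt N$.} The expected squared Euclidean norm is $n^2N$, and we apply Markov's inequality.

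\smallskip
\noindent
(b) For $i\in C_j$ take $Y_i$ as it stands after step 3 of stage $j-1$, when it stops changing, and restrict all vectors to the coordinates in $A_{j-1}$. Let
\[
M=\frac1N\sum_{i\in C_j}m_im_i^{\top},\qquad Q=\frac1N\sum_{i\in C_j}\Ex_{\sigma\in Y_i}\big[\sigma\sigma^{\top}\big].
\]
{\em Then $\|\sum_{i\in C_j}m_i\|_2\le n^{3/2}\sqrt N$, and $Q-I$ has Frobenius norm at most $n^{5/2}/\sqrt N$.} Before the restriction, these two objects are the conditional expectations of $\sum_i\sigma_i$ and of $\frac1N\sum_i\sigma_i\sigma_i^{\top}-I$ given the history. By Jensen's inequality their expected squared norms are at most $n^2N$ and $n^4/N$, and we again apply Markov's inequality.

\smallskip
\noindent
(c) {\em If (b) holds, then so does the conclusion of Lemma~\ref{lem:hide} for $M$, $z_j$, $w_j$ and the sets $H_{j-1}^1,\dots,H_{j-1}^\ell$.} The matrix $Q-M$ is an average of covariance matrices, so $0\preceq M\preceq Q\preceq 2I$ and $M^2\preceq 2M$. By step 3 the diagonal of $M$ is at most $\tau$. So its rows have norm at most $\sqrt{2\tau}=\rho^2/(2\ell)$. Moreover, $M$ and $A_{j-1}$ are determined before the adversary looks at the sets $H_{j-1}^1,\dots,H_{j-1}^\ell$, and $z_j$ is determined by $A_{j-1}$ and $H_j$. These sets are therefore independent of $A_{j-1}$, $M$ and $z_j$, and the lemma applies. For $j=p+1$ we apply it to both choices of $z_{p+1}$.

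\smallskip
\noindent
(d) Say that a segment $i\in F_j$ can {\em raise} the edge $e$ if $\sigma_i(e)=-1$ and some vector in $Y_i$ equals $+1$ at $e$ and agrees with $\sigma_i$ outside $B_{j-1}\cup\{e\}$. Define {\em lowering} symmetrically. {\em Every $e\in A_{j-1}$ can be raised by at least $N/8$ segments of $F_j$, and lowered by at least $N/8$.}

To see this, condition on the history just before the kills in step 2 of stage $j-1$, and fix a live edge $e\notin B_{j-1}$ that is not rigid. Let $q_i$ be the probability that $\sigma_i(e)=+1$ given the other coordinates of $\sigma_i$ outside $B_{j-1}$. By Pinsker's inequality the average over $i$ of $\Ex(q_i-1/2)^2$ is at most $1/16$. So the average of $\Ex\min(q_i,1-q_i)$ is at least $1/4$. With respect to the present $Y_i$, segment $i$ can raise $e$ with probability at least $\Ex\min(q_i,1-q_i)$, independently for different $i$. By the Chernoff bound, at least $N/8$ segments can do so, except with probability $e^{-N/32}$. The same holds for lowering, and we take a union bound over $e$. If $e$ survives the stage, then all later exposures in $F_j$ concern coordinates outside $B_{j-1}\cup\{e\}$, so the witnessing vectors remain in $Y_i$.

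\medskip
Assume now that all these events hold. In stage $1$ the segments of $C_1$ are unconstrained, so they can sum to any even vector with entries in $[-N,N]$. We keep the drafts in $F_1$ and choose $C_1$ so that $\delta_1=z_1$, which is possible by (a) and~\eqref{eq:par}.

Let $j\ge 2$. Both $\delta_j$ and $z_j$ vanish outside $A_{j-1}\cup B_{j-1}$. The vector $z_{j-1}$ equals $w_{j-1}$ on $B_{j-1}$ and on $A_{j-1}\cap E(H_{j-1})$. So we need an error of at most $w_{j-1}$ on these two sets, and no error on $A_{j-1}\setminus E(H_{j-1})$. The coarse batch brings us close, and the fine batch removes what is left.

\medskip
\noindent
{\bf The coarse batch:} Let $\xi$ be the vector given by (c). Since $2w_j/\rho^2\le w_{j-1}/2$, \eqref{eq:par} gives $\|\xi\|_1\le N/2$. For $i\in C_j$, the numbers
\[
\frac{1+\langle\xi,\sigma-m_i\rangle/N}{|Y_i|}\qquad(\sigma\in Y_i)
\]
are therefore nonnegative, and they sum to $1$. The mean of this distribution is $m_i$ plus the covariance matrix of $Y_i$ applied to $\xi/N$. Draw the segments of $C_j$ independently from these distributions. On $A_{j-1}$ their sum has expectation
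\[
\sum_{i\in C_j}m_i+(Q-M)\xi=(I-M)\xi+\sum_{i\in C_j}m_i+(Q-I)\xi .
\]
The expected squared distance of the sum from this vector is at most $n^2N$. Fix the segments to an outcome at distance at most $n\sqrt N$. By (b), the entries of the last two terms are at most $n^{3/2}\sqrt N$ and $n^{5/2}\sqrt N/2$ in absolute value.

For the moment leave $F_j$ at its drafts. The other contributions to $\delta_j(e)$ come from $F_j$ and from the entries exposed in this stage. They consist of at most $2(p+1)$ batch sums, each bounded by (a). All the errors just listed, together with the additive $1$ in Lemma~\ref{lem:hide}, total at most $\Delta$. Thus $|\delta_j(e)-z_j(e)|$ is now at most $\Delta+w_{j-1}/2\le w_{j-1}$ on $A_{j-1}\cap E(H_{j-1})$, and at most $\Delta$ everywhere else.

\medskip
\noindent
{\bf The fine batch:} On each edge $e\in A_{j-1}\setminus E(H_{j-1})$ the error is even, so raising or lowering $e$ in at most $\Delta/2$ segments of $F_j$ makes it zero. In total this takes at most $n^2\Delta/2\le N/8$ segments. By (d) we can pick them greedily, without using any segment twice.

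Each such replacement changes only its own edge and the edges of $B_{j-1}$. So no other error on $A_{j-1}$ is affected, and the error on $B_{j-1}$ grows to at most $\Delta+n^2\Delta\le w_{j-1}$. This establishes~\eqref{eq:goal}.
\end{proof}

\end{document}
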